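\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PP}{\mathcal{PP}}

\title[Random matrices with independent diagonals]{A short proof of the phase transition for random matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Friesen and L\"owe found the limiting spectral distribution of symmetric random matrices with independent diagonals and constant correlation along the diagonals. We derive their theorem, including almost sure convergence and the formula for the moments, from a single counting estimate. The idea is to subtract from each term of the trace its predicted value and to bound the tenth moment of what remains.
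\end{abstract}

\maketitle

\section{Introduction}

Counting closed walks has been a way to study the eigenvalues of large random matrices since the work of Wigner \cite{Wigner}. Given real random variables $a_n(p,q)=a_n(q,p)$, $1\leq p,q\leq n$, consider the matrix and the random measure
\begin{equation*}
\X_n=\frac{1}{\sqrt n}\big(a_n(p,q)\big)_{p,q=1}^n, \qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i^{(n)}},
\end{equation*}
where $\lambda_1^{(n)},\ldots,\lambda_n^{(n)}$ are the eigenvalues of $\X_n$. For standardized entries that are i.i.d.\ up to symmetry, the empirical spectral distribution $\mu_n$ tends to the semicircle law. For Toeplitz matrices another limit appears, as was shown by Bryc, Dembo and Jiang \cite{BDJ} and by Hammond and Miller \cite{HM}. Further treatments of the Toeplitz case can be found in \cite{LW} and \cite{BV}.

Both ensembles have independent diagonals. Friesen and L\"owe proved that the semicircle law survives summable correlations along the diagonals \cite{Diag}, whereas a constant correlation $c$ leads to a law $\nu_c$ that interpolates between the two limits \cite{FL}. The journal version of \cite{FL} also describes $\nu_c$ as a free convolution, and Schubert \cite{Schubert} obtained the analogue for skew-diagonals. General theorems on concentration \cite{Polaczyk} and on comparison with Gaussian matrices \cite{BvH} are by now available, but they require heavier tools and leave the limit to be computed.

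The proof in \cite{FL} has two stages. First, the expected moments of $\mu_n$ are found by successive reductions, involving six lemmas. Second, a bound on the fourth central moment of the trace is imported from \cite{BDJ} and \cite{Diag}. That bound rests on another count with its own case distinction.

In this note one count replaces both stages. We center the contribution of every walk at the value that the limit formula predicts for it, rather than at its expectation. If a walk uses no diagonal more than twice, the prediction is exact unless the walk has what we call an \emph{accidental return}. This one notion covers three events that the earlier proof estimates separately: two paired steps point in the same direction, the two steps of a crossed pair hit the same entry, or a step has its partner in another walk. Moreover, we take the tenth moment instead of the fourth. Among ten walks we can afford to ignore all those that meet a diagonal used more than twice, and so the case distinction disappears. Apart from textbook facts, the argument is self-contained.

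Several ingredients are borrowed. Describing walks by their steps, and gaining a factor $n$ from each linear relation among the steps, goes back to \cite{BDJ} and \cite{HM}; see also \cite{LW} and \cite{Diag}. In particular, the fourth moment bounds there also work by saving two degrees of freedom. Toeplitz volumes, their approximation by lattice points, and the height of a partition come from \cite{BDJ}. The formula for the moments of $\nu_c$, and the link between the height and repeated entries, are due to \cite{FL}. What we believe to be new is the reduction of the whole theorem to the one estimate just described.

We state the theorem in Section 2 and define the limit in Section 3. Section 4 recalls the main examples, which are not needed afterwards. The proof is given in Section 5.

\section{Main Result}

The matrices $\X_n$ are defined on a common probability space, and no relation between different $n$ is assumed. Our hypotheses are exactly those of \cite{FL}:

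\begin{enumerate}
\item[(C1)] all entries $a_n(p,q)$ have mean $0$ and variance $1$, and for each $k\in\N$,
\begin{equation*}
m_k:=\sup_{n,p,q}\E\big[|a_n(p,q)|^k\big]<\infty;
\end{equation*}
\item[(C2)] for each $n$, the vectors $(a_n(p,p+r))_{1\leq p\leq n-r}$, $r=0,\ldots,n-1$, are independent;
\item[(C3)] there is a number $c_n$ such that $\E[a_n(p,p+r)\,a_n(q,q+r)]=c_n$ whenever $r\geq 0$ and $1\leq p<q\leq n-r$;
\item[(C4)] $c_n$ tends to some $c$ as $n\to\infty$.
\end{enumerate}

We always take $n\geq2$, so that $|c_n|\leq 1$ by the Cauchy--Schwarz inequality.

\begin{theorem}[Friesen and L\"owe \cite{FL}]
\label{main}
Under (C1)--(C4), $\mu_n$ almost surely converges weakly to a deterministic probability measure $\nu_c$ that depends on $c$ alone. It is the unique probability measure with the moments $M_k(c)$ given in \eqref{moments} below.
\end{theorem}

\section{The Limiting Distribution $\nu_c$}

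Write $\PP(k)$ for the set of partitions of $\{1,\ldots,k\}$ into blocks of size two. It is empty if $k$ is odd. For $\pi\in\PP(k)$, consider the equations
\begin{equation}
\label{system}
(x_i-x_{i-1})+(x_j-x_{j-1})=0, \qquad \{i,j\}\in\pi,\quad i<j,
\end{equation}
in the unknowns $x_0,\ldots,x_k$. Solving each of them for $x_j$, in increasing order of $j$, expresses $k/2$ unknowns as integer linear combinations of the other $k/2+1$, which we call \emph{free}. The values of the free unknowns for which all of $x_0,\ldots,x_k$ lie in $[0,1]$ form a convex polytope $K_\pi\subseteq[0,1]^{k/2+1}$.

\begin{definition}[cf. \cite{BDJ}]
The \emph{Toeplitz volume} $p_T(\pi)$ is the volume of $K_\pi$. The \emph{height} $h(\pi)$ counts the blocks $\{i,j\}\in\pi$, $i<j$, for which $\{i+1,\ldots,j-1\}$ is a (possibly empty) union of blocks of $\pi$.
\end{definition}

With the convention $0^0=1$, put
\begin{equation}
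\label{moments}
M_k(c):=\sum_{\pi\in\PP(k)}p_T(\pi)\,c^{\frac k2-h(\pi)}, \qquad k\in\N.
\end{equation}
Then $|M_k(c)|\leq\#\PP(k)\leq k^{k/2}$. We use the method of moments in the following form \cite[Section 3.3]{Durrett}. Suppose that, for each $k$, the $k$-th moments of a sequence of probability measures on $\R$ converge to a finite limit $M_k$, and that $\limsup_k M_{2k}^{1/(2k)}/(2k)<\infty$. Then there is exactly one probability measure with moments $M_k$, and the sequence converges weakly to it.

Since there are only countably many $k$, Theorem~\ref{main}, including the existence of $\nu_c$, follows once we show for each fixed $k\in\N$ that
\begin{equation}
\label{goal}
\int x^k\,d\mu_n(x)\longrightarrow M_k(c)\qquad\text{almost surely.}
\end{equation}

\section{Examples}

\subsection{Wigner and Toeplitz Matrices}
For even $k$, we have $h(\pi)=k/2$ precisely when $\pi$ is non-crossing. In that case \eqref{system} gives $x_j=x_{i-1}$ for every block $\{i,j\}$ with $i<j$, so $p_T(\pi)=1$. These partitions thus contribute the Catalan number $C_{k/2}$ to \eqref{moments}. They are the only ones that contribute for $c=0$, and hence $\nu_0$ is the semicircle law. Toeplitz matrices have $c=1$, and $\nu_1$ is the law found in \cite{BDJ} and \cite{HM}.

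\subsection{The Curie--Weiss Model}
The partition $\{\{1,3\},\{2,4\}\}$ has height $0$ and volume $2/3$. Therefore $M_4(c)=2+\frac23c^2$, and $\nu_c$ is the semicircle law only for $c=0$. If the diagonals are filled independently with spins from a Curie--Weiss model of size $n$ at inverse temperature $\beta$, then $c=0$ for $\beta\leq1$ and $c>0$ for $\beta>1$, see \cite{FL}. This is the phase transition of the title.

\section{Proof of Theorem \ref{main}}

Fix $k\in\N$, even or odd. We split the $k$-th moment of $\mu_n$ into a deterministic Riemann sum and a remainder, and then show that the remainder tends to zero almost surely.

\subsection{The moments of the empirical spectral distribution}

By a \emph{walk} we mean a tuple $w=(p_0,\ldots,p_k)\in\{1,\ldots,n\}^{k+1}$ with $p_k=p_0$. Its \emph{steps} are $d_i=p_i-p_{i-1}$, and its \emph{lengths} are the numbers $|d_i|$. Put
\begin{equation*}
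a(w):=\prod_{i=1}^k a_n(p_{i-1},p_i).
\end{equation*}
The $i$-th factor lies on the diagonal with index $|d_i|$. For $\pi\in\PP(k)$, let $W_n(\pi)$ be the set of walks with $d_i+d_j=0$ for all $\{i,j\}\in\pi$. These sets may overlap. Define
\begin{equation*}
\xi(w):=a(w)-\sum_{\pi:\,w\in W_n(\pi)}c_n^{\frac k2-h(\pi)},
\qquad
R_n:=\frac{1}{n^{\frac k2+1}}\sum_w\xi(w).
\end{equation*}
Since $\tr(\X_n^k)=n^{-k/2}\sum_w a(w)$, we have the exact identity
\begin{equation}
\label{split}
\int x^k\,d\mu_n(x)=\sum_{\pi\in\PP(k)}\frac{\#W_n(\pi)}{n^{\frac k2+1}}\;c_n^{\frac k2-h(\pi)}+R_n.
\end{equation}

Adding up the equations \eqref{system} shows that every solution has $x_k=x_0$. Hence the substitution $x_i=(p_i-1)/(n-1)$ identifies $W_n(\pi)$ with the set of points of $K_\pi$ whose coordinates lie in $\frac1{n-1}\Z$. The indicator function of a polytope is Riemann integrable, so $\#W_n(\pi)/n^{k/2+1}\to p_T(\pi)$. By (C4), the sum in \eqref{split} converges to $M_k(c)$.

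\subsection{Almost Sure Convergence}

It remains to prove that $R_n\to0$ almost surely. Say that a list of steps \emph{cancels in pairs} if it is empty or can be divided into pairs with sum zero. If $d_{s+1},\ldots,d_t$ cancel in pairs, then $p_s=p_t$. We call a pair of times $0\leq s<t\leq k$ an \emph{accidental return} of $w$ if $p_s=p_t$ although $d_{s+1},\ldots,d_t$ do not cancel in pairs.

\begin{lemma}
\label{exact}
Let $w$ be a walk without accidental returns in which no length occurs more than twice. Then each of its lengths occurs in it exactly twice, and $\E[\xi(w)]=0$.
\end{lemma}

\begin{proof}
The return $p_0=p_k$ is not accidental, so $w\in W_n(\pi)$ for some $\pi\in\PP(k)$. As no length occurs more than twice, two steps have equal length if and only if $\pi$ pairs them. This gives the first claim and shows that $\pi$ is unique. By (C2) and the symmetry of $a_n$,
\begin{equation*}
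\E[a(w)]=\prod_{\{i,j\}\in\pi,\ i<j}\E\big[a_n(p_{i-1},p_i)\,a_n(p_j,p_{j-1})\big].
\end{equation*}
Since $d_j=-d_i$, the position $(p_j,p_{j-1})$ arises from $(p_{i-1},p_i)$ by adding $p_{j-1}-p_i$ to both coordinates. By (C1) and (C3), the factor of the block $\{i,j\}$ is therefore $1$ if $p_i=p_{j-1}$, and $c_n$ otherwise. In the absence of accidental returns, $p_i=p_{j-1}$ holds if and only if $d_{i+1},\ldots,d_{j-1}$ cancel in pairs, that is, if and only if $\{i+1,\ldots,j-1\}$ is a union of blocks of $\pi$. By definition this happens for $h(\pi)$ blocks. Thus $\E[a(w)]=c_n^{k/2-h(\pi)}$.
\end{proof}

We come to the counting estimate.

\begin{lemma}
\label{tenth}
We have $\E[R_n^{10}]\leq Cn^{-2}$, where $C$ depends only on $k$ and $m_{10k}$.
\end{lemma}

\begin{proof}
Expand
\begin{equation}
\label{expand}
\E[R_n^{10}]=\frac1{n^{5k+10}}\sum_{w_1,\ldots,w_{10}}\E\big[\xi(w_1)\cdots\xi(w_{10})\big].
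\end{equation}
By H\"older's inequality and $|c_n|\leq1$, every term has absolute value at most $(m_{10k}^{1/10}+\#\PP(k))^{10}$. So we only have to count the nonzero terms.

Let the \emph{pattern} of a tuple $(w_1,\ldots,w_{10})$ record which of its $10k$ steps have equal length, the sign of each step (with $0$ counted as positive), and the accidental returns of each walk. The number of patterns is bounded in terms of $k$. A tuple is determined by its pattern, its ten starting points, and its distinct lengths $r_1,\ldots,r_b\in\{0,\ldots,n-1\}$, listed in order of first appearance. There are $n^{10}$ choices of starting points. It thus suffices to fix a tuple with a nonzero term in \eqref{expand}, and to show that its pattern admits at most $n^{5k-2}$ vectors $(r_1,\ldots,r_b)$. This is clear if $b\leq5k-2$, so assume $b\geq5k-1$.

Every length of the tuple occurs at least twice. Indeed, if one occurred only once, in $w_l$ say, then $w_l$ would lie in no $W_n(\pi)$, and $\xi(w_l)=a(w_l)$. The product in \eqref{expand} would then contain a centered entry independent of all its other factors, and the term would vanish.

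It follows that $b\leq 5k$. Also, after setting aside two steps of each length, only $10k-2b\leq2$ steps are left. Hence the lengths that occur more than twice account for at most six steps. Among our ten walks we can therefore find three, say $w_1,w_2,w_3$, all of whose lengths occur exactly twice in the whole tuple.

Each of these three walks has an accidental return. For if $w_l$ had none, then by Lemma~\ref{exact} it would contain both occurrences of each of its lengths, and $\E[\xi(w_l)]=0$. By (C2), $\xi(w_l)$ would be independent of the other nine factors, and again the term would vanish.

For $l=1,2,3$, choose an accidental return $(s,t)$ of $w_l$, and write each step in $d_{s+1}+\cdots+d_t=0$ as its sign times its length. This gives an equation
\begin{equation*}
L_l(r_1,\ldots,r_b)=0
\end{equation*}
that holds for all tuples with the given pattern. The linear form $L_l$ involves only lengths of $w_l$. It is not the zero form, since otherwise each length would appear among $d_{s+1},\ldots,d_t$ equally often with either sign, and these steps would cancel in pairs.

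Finally, take a length with a nonzero coefficient in $L_1$. It occurs in $w_1$, and only twice in all, so it is missing from one of $w_2,w_3$, say from $w_2$. Then $L_1$ and $L_2$ are linearly independent. Hence two of $r_1,\ldots,r_b$ are determined by the others, which leaves at most $n^{b-2}\leq n^{5k-2}$ vectors.
\end{proof}

Lemma~\ref{tenth} gives $\E\big[\sum_nR_n^{10}\big]<\infty$, so $R_n\to0$ almost surely. Together with \eqref{split}, this proves \eqref{goal}, and with it Theorem~\ref{main}. \qed

\end{document}
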